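\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\CatDef}{CatDef}
\DeclareMathOperator{\cdef}{cDef}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Bar}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}[1]{{#1}^{\mathrm{op}}}
\newcommand{\tow}[1]{\xrightarrow{#1}}
\newcommand{\ke}{k[\varepsilon]}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
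\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Hochschild cohomology and categorical deformations]{Hochschild cohomology and categorical deformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 16E40}

\begin{document}

\begin{abstract}
Lehmann and Lowen proved that the first order categorical deformations of an enhanced triangulated category $\T$ are classified by $\HH^2(\T)$, compatibly with curved deformations of dg algebras. We give shorter proofs of both statements, in their original generality. Uniqueness of the deformation with a given class follows from the Yoneda lemma. The compatibility follows by squaring a lift of the bar differential, and needs no $A_\infty$-functors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The second Hochschild cohomology group of a dg algebra is in general not accounted for by its dg deformations, even up to Morita equivalence, because a cocycle may contribute curvature \cite{KeLo}. In \cite{LL25}, Lehmann and Lowen introduced a notion of deformation that accounts for every class. A \emph{categorical deformation} of a pretriangulated dg category $\T$ is a recollement $\T\tow{i}\T_\varepsilon\tow{E}\T$, with adjoints $Q\dashv i\dashv K$ and $G\dashv E$, together with a Yoneda extension of functors
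\[
0\to E\to K\to Q\to E\to 0 .
\]
This extension has a class $\iota\in\Ext^2(E,E)$, and $\iota G$ is a Hochschild class $\mu_\T(\T_\varepsilon)$. Their main result has two parts. First, $\mu_\T$ is a bijection from equivalence classes of deformations to $\HH^2(\T)$ \cite[Theorem 3.10]{LL25}. Second, for a dg algebra $A$ it fits into a commutative square of bijections \cite[Theorem 7.2]{LL25}
\begin{equation}\label{square}
\begin{tikzcd}
\cdef_A(\ke) \arrow[r,"\nu"] \arrow[d,"D^\varepsilon(-)"'] & \HH^2(A) \arrow[d,"\chi_A"]\\
\CatDef_{D(A)}(\ke) \arrow[r,"\mu_{D(A)}"] & \HH^2(D(A)),
\end{tikzcd}
\end{equation}
whose left side takes a curved Morita deformation to its $1$-derived category. The purpose of this paper is to give simpler proofs of both parts (Theorems \ref{classification} and \ref{mainsquare}).

For the first part we start from the fact that $\mu_\T(\T_\varepsilon)$ is the only class $\mu$ with $\iota=\mu E$. This turns the condition that an equivalence preserve $\iota$ into the equality of two Hochschild classes. Next, a recollement represents a functor that depends only on $KG$, and $KG$ is a shifted cone of $\mu$ because $QG=0$. By the Yoneda lemma, two deformations with the same class are then equivalent. We do not have to compare a deformation with an explicit model, check that the model is independent of choices, or compute the composite of two quasi-functors defined as cones.

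The larger saving is in the second part. In \cite[\S\S 5--6]{LL25} the class $\iota G$ is found by constructing $G$: one builds an $A_\infty$-morphism from $A$ to the endomorphisms of a compact object, extends it to twisted complexes, proves the adjunction, and computes cones of $A_\infty$-transformations. The equation $\iota=\mu E$ does not involve $G$, and we verify it directly. The formula for the bar differential of $A$ makes sense on any module over the curved deformation, and its square is $t$ times the action of the deformation cocycle. An elementary lemma identifies this square with $\iota$. That the left side of \eqref{square} is well defined then comes out as a consequence.

Let us say what is taken from earlier work. The definitions and theorems are those of \cite{LL25}, and so is the way we realize a given class, by gluing along its cone and applying the octahedral axiom. The identity $\iota=\mu E$ also occurs there, at the end of the proof of the first part \cite[Lemma 4.2]{LL25}. Gluing is taken from Kuznetsov and Lunts \cite[\S 4]{KL}, and Corollary \ref{unique} is a form of the reconstruction results of \cite[\S 4]{KL} and \cite[\S 3]{Orl}. For related universal properties of gluings, see \cite{CDW,Ima}. Lifting a differential and squaring it is a classical device \cite{Eis}. Its closest use is in \cite{Low}, where the characteristic morphism is identified with the obstruction to deforming an object.

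No result of \cite{LL25} is assumed. The first part uses only the basic formalism of quasi-functors. For the second we quote, as \cite{LL25} does, the earlier results that set up the square: the recollement on the $1$-derived category \cite{LL24}, and the bijections $\nu$ \cite{Leh} and $\chi_A$ \cite{Low}.

\section{Preliminaries}

\subsection{Conventions}
We work over a field $k$ and put $\ke=k[t]/(t^2)$. Gradings are cohomological, modules are right modules, and the Koszul sign rule is in force. Dg categories are small with respect to a suitable universe.

\subsection{Quasi-functors}
A \emph{quasi-functor} $F\colon\A\to\B$ is a bimodule $F(Y,X)$, covariant in $X\in\A$ and contravariant in $Y\in\B$, such that each $F(-,X)$ is quasi-isomorphic to a representable module. These form a full subcategory $\Fun(\A,\B)$ of $D(\op\A\otimes\B)$, which is triangulated if $\B$ is pretriangulated. Morphisms and $\Ext$ groups of quasi-functors are taken in this category. Composition is the derived tensor product. It is exact in each variable and defines a bicategory, whose equivalences we call quasi-equivalences.

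As in any bicategory, an adjunction $L\dashv R$ induces adjunctions $(L\circ-)\dashv(R\circ-)$ and $(-\circ R)\dashv(-\circ L)$. A dg functor $f\colon\A\to\B$ defines the quasi-functor $\B(-,f-)$, and adjoint dg functors define adjoint quasi-functors. If the bimodule $\B(f-,-)$ is a quasi-functor, then it is right adjoint to $f$, with unit $\A(-,-)\to\B(f-,f-)$. For these facts see \cite[\S\S 6--7]{Gen} and \cite{Ima}.

We have $\HH^2(\T)=\Ext^2(\id_\T,\id_\T)$. For $\mu\in\HH^2(\T)$ and a morphism $e\colon U\to V$ in $\Fun(\X,\T)$, the interchange law says that
\begin{equation}\label{interchange}
\mu V\circ e=e[2]\circ\mu U .
\end{equation}

\subsection{Recollements}
Let $\A$ and $\B$ be pretriangulated. A \emph{recollement} of $\A$ and $\B$ is a pretriangulated dg category $\C$ with quasi-functors $\A\tow{i}\C\tow{E}\B$ and adjunctions $Q\dashv i\dashv K$ and $G\dashv E$, subject to three conditions. The composite $Ei$ is zero; the adjunction maps $\id\to Ki$, $Qi\to\id$ and $g\colon\id\to EG$ are invertible; and the counit of $G\dashv E$ and the unit of $Q\dashv i$ belong to a triangle
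\begin{equation}\label{sod}
GE\to\id_\C\to iQ\tow{\partial}GE[1].
\end{equation}
Being left adjoint to $Ei$, the composite $QG$ is zero. We call $\psi=KG$ the \emph{gluing functor}. Applying $K$ to \eqref{sod} gives a triangle
\begin{equation}\label{alpha}
\psi E\tow{\gamma}K\tow{\alpha}Q\tow{\beta}\psi E[1].
\end{equation}

A \emph{$\psi$-triple} over a dg category $\X$ consists of quasi-functors $U\colon\X\to\A$ and $V\colon\X\to\B$ and a morphism $u\colon U\to\psi V[1]$. An isomorphism of triples is a pair of isomorphisms $U\cong U'$, $V\cong V'$ compatible with $u$ and $u'$.

\begin{Prop}\label{represent}
The assignment $F\mapsto\Theta(F)=(QF,EF,\beta F)$ is a bijection from isomorphism classes of quasi-functors $\X\to\C$ to isomorphism classes of $\psi$-triples over $\X$.
\end{Prop}

\begin{proof}
Under $i\dashv K$, a morphism $u\colon U\to\psi V[1]$ corresponds to a morphism $\bar u\colon iU\to GV[1]$, and $\beta F$ corresponds to $\partial F$. The triangle
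\[
GEF\to F\to iQF\tow{\partial F}GEF[1]
\]
shows that $\Theta(F)$ determines $F$ up to isomorphism.

Conversely, given $(U,V,u)$, choose a triangle $GV\to F\to iU\tow{\bar u}GV[1]$. For all $U'$ and $V'$ we have $\Ext^*(GV',iU')=\Ext^*(V',EiU')=0$. Hence $\id_F$ extends uniquely to a morphism between our two triangles, in either direction (cf.\ \cite[1.1.9]{BBD}), and these morphisms are mutually inverse. Since $i\circ-$ and $G\circ-$ are fully faithful, they come from an isomorphism $(U,V,u)\cong\Theta(F)$.
\end{proof}

\begin{Cor}\label{unique}
Let $\C$ and $\C'$ be recollements of $\A$ and $\B$ with isomorphic gluing functors. Then there is a quasi-equivalence $F\colon\C\to\C'$ with $Q\cong Q'F$ and $E\cong E'F$.
\end{Cor}

\begin{proof}
This is the Yoneda lemma. Use the given isomorphism to identify $\psi$-triples with $\psi'$-triples. By Proposition \ref{represent} there are $F\colon\C\to\C'$ and $F'\colon\C'\to\C$ with $\Theta'(F)\cong\Theta(\id_\C)$ and $\Theta(F')\cong\Theta'(\id_{\C'})$. The first of these gives $Q\cong Q'F$ and $E\cong E'F$. Precomposing the second with $F$ gives $\Theta(F'F)\cong\Theta'(F)\cong\Theta(\id_\C)$, so $F'F\cong\id_\C$. By symmetry $FF'\cong\id_{\C'}$.
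\end{proof}

\subsection{Gluing}
We include the construction of \cite[\S 4]{KL} in the form that we need.

\begin{Prop}\label{glue}
Every quasi-functor $\psi\colon\B\to\A$ between pretriangulated dg categories is the gluing functor of a recollement.
\end{Prop}

\begin{proof}
Adjoining a strict zero object to $\A$ or $\B$ is a quasi-equivalence, so we may assume that both have one. Let $\C$ have as objects the triples $(X,Y,n)$ with $X\in\A$, $Y\in\B$ and $n\in Z^1\psi(X,Y)$. Morphisms $(X,Y,n)\to(X',Y',n')$ are the matrices
\[
f\in\begin{pmatrix}\A(X,X')&0\\ \psi(X,Y')&\B(Y,Y')\end{pmatrix},
\]
with matrix multiplication and differential $f\mapsto df+n'f-(-1)^{|f|}fn$, where $n$ and $n'$ are placed in the lower left corner. Define dg functors by
\[
iX=(X,0,0),\quad GY=(0,Y,0),\quad Q(X,Y,n)=X,\quad E(X,Y,n)=Y.
\]
The shape of the matrices shows that $i$ and $G$ are fully faithful, that $Q\dashv i$ and $G\dashv E$, and that $Ei=0$. Separating the two rows gives an exact sequence
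\[
0\to\C(-,GE-)\to\C(-,-)\to\C(-,iQ-)\to0,
\]
which yields \eqref{sod}. The bimodule $K=\C(i-,-)$ is therefore an extension of $\A(-,Q-)$ by $\psi(-,E-)$. So it is a quasi-functor, it is right adjoint to $i$ with invertible unit, and $KG=\psi$.

Finally, in $D(\C)$ the object $(X,Y,n)$ is the extension of $iX$ by $GY$ with class $[n]\in H^1\psi(X,Y)=\Ext^1(iX,GY)$. Thus the essential image of $H^0\C$ consists of all extensions of objects of $i\A$ by objects of $G\B$. These two subcategories are triangulated and $\Hom(G\B,i\A)=0$, so the extensions form a triangulated subcategory. Hence $\C$ is pretriangulated (see also \cite[Lemma 4.3]{KL}).
\end{proof}

\section{Categorical deformations}

\subsection{Definitions}
The following notions are those of \cite[\S 3]{LL25}. We write a class of degree two as a morphism $E\to E[2]$, where \cite{LL25} writes $E[-1]\to E[1]$.

\begin{Def}
A \emph{categorical deformation} of a pretriangulated dg category $\T$ is a recollement $\T_\varepsilon$ of $\T$ and $\T$, together with triangles
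\begin{equation}\label{triangles}
E\tow{\delta_1}K\tow{\zeta_1}C\tow{\eta_1}E[1],\qquad
C\tow{\eta_2}Q\tow{\delta_2}E\tow{\zeta_2}C[1]
\end{equation}
in $\Fun(\T_\varepsilon,\T)$ such that $\eta_2\zeta_1=\alpha$. We attach to it the classes
\[
\iota=\eta_1[1]\circ\zeta_2\in\Ext^2(E,E),\qquad
\mu_\T(\T_\varepsilon)=g[2]^{-1}\circ\iota G\circ g\in\HH^2(\T).
\]
\end{Def}

\begin{Def}
Two deformations $\T_\varepsilon$ and $\T'_\varepsilon$ are \emph{equivalent} if there are a quasi-equivalence $F\colon\T_\varepsilon\to\T'_\varepsilon$ and isomorphisms $Q\cong Q'F$ and $e\colon E\to E'F$ such that
\begin{equation}\label{equivalence}
\iota'F\circ e=e[2]\circ\iota .
\end{equation}
The set of equivalence classes is denoted by $\CatDef_\T(\ke)$.
\end{Def}

\subsection{The class of a deformation}

\begin{Lem}\label{characterize}
The class $\mu_\T(\T_\varepsilon)$ is the unique $\mu\in\HH^2(\T)$ such that $\iota=\mu E$.
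\end{Lem}

\begin{proof}
The functor $-\circ E$ is left adjoint to $-\circ G$. The unit is induced by $g$ and is invertible, so $-\circ E$ is fully faithful. Hence $\iota=\mu E$ for a unique $\mu$. By \eqref{interchange} we have $\iota G\circ g=g[2]\circ\mu$, that is, $\mu=\mu_\T(\T_\varepsilon)$.
\end{proof}

\begin{Thm}[Lehmann--Lowen]\label{classification}
For every pretriangulated dg category $\T$, the assignment $\mu_\T$ induces a bijection $\CatDef_\T(\ke)\to\HH^2(\T)$.
\end{Thm}

\section{Proof of Theorem \ref{classification}}

\subsection{Deformations with the same class}
Let $\T_\varepsilon$ and $\T'_\varepsilon$ be deformations with classes $\mu$ and $\mu'$. For any quasi-functor $F\colon\T_\varepsilon\to\T'_\varepsilon$ and any isomorphism $e\colon E\to E'F$, Lemma \ref{characterize} and \eqref{interchange} give
\[
\iota'F\circ e=\mu'E'F\circ e=e[2]\circ\mu'E .
\]
So \eqref{equivalence} holds if and only if $\iota=\mu'E$, that is, if and only if $\mu=\mu'$. In particular, equivalent deformations have the same class.

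Conversely, suppose that $\mu=\mu'$, and precompose \eqref{triangles} with $G$. Since $QG=0$, the second triangle shows that $\zeta_2G$ is invertible. The first then shows that $KG[2]$ is a cone of $\iota G$, hence of $\mu$. The same holds for $K'G'[2]$, so the two gluing functors are isomorphic. Corollary \ref{unique} provides a quasi-equivalence $F$ with $Q\cong Q'F$ and $E\cong E'F$, and we have just seen that \eqref{equivalence} is then automatic. Thus $\mu_\T$ is well defined and injective.

\subsection{Realizing a class}
Given $\mu\in\HH^2(\T)$, choose a triangle
\[
\id_\T\tow{v}\psi\to\id_\T[-1]\tow{\mu[-1]}\id_\T[1]
\]
and a recollement with gluing functor $\psi$ (Proposition \ref{glue}). Apply the octahedral axiom to the composite $\delta_1\colon E\tow{vE}\psi E\tow{\gamma}K$, using this triangle and \eqref{alpha}. We obtain triangles
\[
E\tow{\delta_1}K\tow{\zeta_1}C\tow{\eta_1}E[1],\qquad
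E[-1]\tow{j}C\tow{\eta_2}Q\tow{w}E
\]
with $\eta_2\zeta_1=\alpha$ and $\eta_1j=\mu E[-1]$. Rotating the second one gives a deformation with $\delta_2=-w$ and $\zeta_2=j[1]$. It has $\iota=\mu E$, so its class is $\mu$ by Lemma \ref{characterize}. \qed

\section{The class of the 1-derived category}

In this section we compute the Hochschild class of the $1$-derived category of a curved deformation (Theorem \ref{curvedclass}).

\subsection{The characteristic morphism}
Let $A$ be a dg algebra, and enhance $D(A)$ by semifree modules. By derived Morita theory \cite{Toe}, the functor $N\mapsto N(A,-)$ embeds $\Fun(\X,D(A))$ fully faithfully in $D(\op\X\otimes A)$, and its essential image contains every dg functor from $\X$ to dg $A$-modules. We accordingly regard quasi-functors to $D(A)$ as $\X$-$A$-bimodules.

Restriction to the object $A$ is a bijection $\HH^2(D(A))\to\HH^2(A)$ \cite{LVdB,Toe}. The characteristic morphism $\chi_A$ is constructed in \cite{Low} as a section of this restriction, so it is the inverse bijection. For $\mu\in\HH^2(A)=\Ext^2_{\op A\otimes A}(A,A)$ and a quasi-functor $N\colon\X\to D(A)$ we have
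\begin{equation}\label{char}
\chi_A(\mu)N=N\Lo_A\mu\quad\text{in }\Ext^2(N,N).
\end{equation}
Indeed, for $N=\id_{D(A)}$ both sides restrict to $\mu$. The general case follows by precomposition, since the derived tensor product is associative.

\subsection{Curved deformations}
A \emph{cdg deformation} of $A$ is a graded $\ke$-algebra $A_\varepsilon$, free over $\ke$, with a $\ke$-linear derivation $d$ of degree $1$ and an element $c\in tA_\varepsilon$ of degree $2$, such that $dc=0$, $d^2=[c,-]$ and $A_\varepsilon/tA_\varepsilon=A$ as dg algebras. A \emph{cdg module} is a graded $A_\varepsilon$-module $M$ with a derivation $d$ of degree $1$ such that $d^2m=-mc$. Cdg modules form a dg category. On it we have four dg functors to dg $A$-modules,
\[
EM=tM,\qquad KM=\Ker t_M,\qquad QM=M/tM,\qquad CM=\Ker t_M/tM,
\]
and two exact sequences
\begin{equation}\label{ses}
0\to E\to K\to C\to0,\qquad 0\to C\to Q\tow{t}E\to0 .
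\end{equation}
The \emph{$1$-derived category} $D^\varepsilon(A_\varepsilon)$ is the Verdier quotient of the homotopy category of cdg modules by those $M$ for which $tM$ and $M/tM$ are acyclic.

We quote the following from \cite[Theorem 6.7 and \S 8]{LL24}. The category $D^\varepsilon(A_\varepsilon)$ is enhanced by a full dg subcategory of cdg modules, the cofibrant ones. It is a recollement of $D(A)$ and $D(A)$, in which $i$ is restriction along $A_\varepsilon\to A$ and $E$, $K$, $Q$ are the functors above.\footnote{It is enough to know this for homotopy categories. The adjoint $G$ lifts to a quasi-functor by \cite[Proposition 7.1]{Gen}, and invertibility is checked on objects. The cone $Z$ of $GE\to\id$ takes values in the image of $i$, so the maps $Z\to iQZ\leftarrow iQ$ are invertible, which gives \eqref{sod}.} The map $\alpha$ is $K$ applied to the unit $M\to M/tM$, so it is the composite $K\to C\to Q$. Hence the triangles of \eqref{ses} make $D^\varepsilon(A_\varepsilon)$ a categorical deformation of $D(A)$. This is the structure considered in \cite[\S 6.2]{LL25}.

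We now recall the cocycle of $A_\varepsilon$. Let $W=\bigoplus_{n\ge0}(sA)^{\otimes n}$ be the bar coalgebra, where $|sa|=|a|-1$, and write $w\mapsto w'\otimes w''$ for deconcatenation. For maps from $W$ to $A$ or to $A_\varepsilon$, write $*$ for the convolution product and put $d(f)=df-(-1)^{|f|}fd$. Define $\tau\colon W\to A$ by $\tau(sa)=-a$, and by zero on tensors of length other than one. The differential of $W$ is the coderivation determined by
\begin{equation}\label{MC}
d(\tau)+\tau*\tau=0,
\end{equation}
and the Hochschild complex of $A$ is $\Hom_k(W,A)$ with differential $d+[\tau,-]$.

Choose a graded $k$-linear section $a\mapsto\tilde a$ of $A_\varepsilon\to A$, and let $\tilde\tau\colon W\to A_\varepsilon$ be the resulting lift of $\tau$. Regard $c$ as a map $W\to A_\varepsilon$ supported in length zero. Since $tA_\varepsilon\cong A$, by \eqref{MC} there is a unique $\mu_A\colon W\to A$ with
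\begin{equation}\label{cocycle}
t\mu_A=-\bigl(c+d(\tilde\tau)+\tilde\tau*\tilde\tau\bigr).
\end{equation}
This is the Hochschild $2$-cocycle of the deformation. It vanishes in length greater than two, and
\[
t\mu_A(1)=-c,\qquad t\mu_A(sa)=d\tilde a-\widetilde{da},\qquad
t\mu_A(sa\otimes sb)=(-1)^{|a|}\bigl(\tilde a\tilde b-\widetilde{ab}\bigr).
\]

\begin{Rem}
The overall sign of $\mu_A$ is a convention, and signs are suppressed in the corresponding computation of \cite{LL25}. Our choice gives the usual cocycle of an ungraded algebra. It agrees with \cite[\S 2]{Low}, where the operation of arity zero is $-c$. With the opposite convention, one should use $-t$ in place of $t$ in \eqref{ses}.
\end{Rem}

\begin{Thm}[{\cite[Theorem 6.1]{LL25}}]\label{curvedclass}
The deformation $D^\varepsilon(A_\varepsilon)$ satisfies $\iota=E\Lo_A\mu_A$. Consequently $\mu_{D(A)}(D^\varepsilon(A_\varepsilon))=\chi_A(\mu_A)$.
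\end{Thm}

\subsection{Yoneda extensions from predifferentials}
We normalize the boundary morphism of a short exact sequence of dg modules so that, in the presence of a graded splitting $\sigma$, it equals $d\sigma-\sigma d$. The opposite normalization gives the same composite of two boundary morphisms.

\begin{Lem}\label{squarelemma}
Let $N$ be a graded module over a dg category, with a derivation $\nabla$ of degree $1$. Let $N_1\subseteq N_2\subseteq N$ be $\nabla$-stable graded submodules with $\nabla^2N_2=0$ and $\nabla^2N\subseteq N_1$, so that
\[
0\to N_1\to N_2\to N_2/N_1\to0,\qquad 0\to N_2/N_1\to N/N_1\to N/N_2\to0
\]
are exact sequences of dg modules. In the derived category, the composite of their boundary morphisms is the map $\omega\colon N/N_2\to N_1[2]$ induced by $\nabla^2$.
\end{Lem}

\begin{proof}
Give $Z=N\oplus N_1[1]$ the differential $(x,y)\mapsto(\nabla x-y,\ \nabla^2x-\nabla y)$, whose square is zero. This is a two-sided cone of the kind used in \cite{KLN,LL24}. With $Z'=N_2\oplus N_1[1]$, we have a commutative diagram of dg modules with exact rows
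\[
\begin{tikzcd}[row sep=1.6em]
0\arrow[r]&N_2/N_1\arrow[r]&N/N_1\arrow[r]&N/N_2\arrow[r]&0\\
0\arrow[r]&Z'\arrow[r]\arrow[u,"\pi"]\arrow[d,"p"']&Z\arrow[r]\arrow[u]\arrow[d]&N/N_2\arrow[r]\arrow[u,equal]\arrow[d,equal]&0\\
0\arrow[r]&{N_1[1]}\arrow[r]&Z/(N_2\oplus0)\arrow[r]&N/N_2\arrow[r]&0
\end{tikzcd}
\]
in which the vertical maps are the projections. The module $Z'$ is a cone of $N_1\to N_2$, so $\pi$ is a quasi-isomorphism and $p\pi^{-1}$ is the boundary of the first sequence. By naturality of boundaries, the composite in the statement is the boundary of the bottom row. That row has the graded splitting $\sigma(\bar x)=(\bar x,0)$, and $d\sigma-\sigma d=\omega$.
\end{proof}

\subsection{Lifting the bar differential}
For a cdg module $M$, consider the graded $A$-module $\Br(M)=M\otimes_kW\otimes_kA$, and let $d$ be the sum of the derivations of the three factors. For $f\colon W\to A_\varepsilon$, define $A$-linear operators on $\Br(M)$ by
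\begin{align*}
\ell_f(m\otimes w\otimes a)&=(-1)^{|f||m|}\,mf(w')\otimes w''\otimes a,\\
r(m\otimes w\otimes a)&=(-1)^{|m|+|w'|}\,m\otimes w'\otimes\tau(w'')a,
\end{align*}
and put $\nabla=d+r-\ell_{\tilde\tau}$. Writing $[-,-]$ for the graded commutator, we have
\[
(d+r)^2=-\ell_c,\qquad [d,\ell_{\tilde\tau}]=\ell_{d(\tilde\tau)},\qquad
[r,\ell_{\tilde\tau}]=0,\qquad \ell_{\tilde\tau}^{\,2}=-\ell_{\tilde\tau*\tilde\tau}.
\]
The first identity follows from \eqref{MC} and $d^2m=-mc$. The second is the Leibniz rule, and the last two follow from coassociativity of $W$ and associativity of the action on $M$. By \eqref{cocycle}, they combine to give
\begin{equation}\label{nabla}
\nabla^2=\ell_{t\mu_A}.
\end{equation}

If $tM=0$, then $\ell_f$ depends only on $f$ modulo $t$, and $(\Br(M),\nabla)$ is the usual bar resolution $M\otimes_A\Br(A)$ of the dg $A$-module $M$. The closed bimodule endomorphism $\ell_{\mu_A}$ of $\Br(A)$ represents the Hochschild class of $\mu_A$, since its composite with the augmentation is $a\otimes w\otimes b\mapsto a\mu_A(w)b$. Hence $\ell_{\mu_A}$, acting on $\Br(E)=E\otimes_A\Br(A)$, represents $E\Lo_A\mu_A$.

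\begin{proof}[Proof of Theorem \ref{curvedclass}]
The operators $r$ and $\ell_{\tilde\tau}$ commute, in the graded sense, with all $A_\varepsilon$-linear maps $M\to M'$. So $N\colon M\mapsto\Br(M)$ is a graded $D^\varepsilon(A_\varepsilon)$-$A$-bimodule with derivation $\nabla$. By \eqref{nabla}, the subbimodules $N_1=\Br(E)$ and $N_2=\Br(K)$ satisfy the hypotheses of Lemma \ref{squarelemma}.

The functor $\Br$ is exact. Hence multiplication by $t$ identifies $N/N_2$ with $\Br(E)$, and the two sequences of the lemma become the bar resolutions of the two sequences \eqref{ses}. The lemma thus says that $\omega$ represents $\iota$. By \eqref{nabla},
\[
\omega(tm\otimes w\otimes a)=\nabla^2(m\otimes w\otimes a)=(tm)\mu_A(w')\otimes w''\otimes a .
\]
So $\omega$ is $\ell_{\mu_A}$ on $\Br(E)$, and $\iota=E\Lo_A\mu_A$. The second assertion follows from \eqref{char} and Lemma \ref{characterize}.
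\end{proof}

\section{The square of deformations}

\subsection{Curved Morita deformations}
A \emph{curved Morita deformation} of $A$ is a pair $(B_\varepsilon,X)$, where $B_\varepsilon$ is a cdg deformation of a dg algebra $B$, and $X$ is a $B$-$A$-bimodule such that $F_X=-\Lo_BX\colon D(B)\to D(A)$ is an equivalence. Both $\HH^2(B)$ and $\HH^2(A)$ then map bijectively to $\Ext^2_{\op B\otimes A}(X,X)$, and Keller's isomorphism $\varphi_X\colon\HH^2(B)\to\HH^2(A)$ \cite{Kel} is characterized by
\begin{equation}\label{keller}
\mu\Lo_BX=X\Lo_A\varphi_X(\mu).
\end{equation}
Let $\cdef_A(\ke)$ be the set of curved Morita deformations modulo the equivalence relation of \cite[\S 2]{Leh}. All we need about this relation is the theorem proved there: the rule $\nu(B_\varepsilon,X)=\varphi_X(\mu_B)$ defines a bijection $\nu\colon\cdef_A(\ke)\to\HH^2(A)$.

\subsection{Commutativity}
The category $D^\varepsilon(B_\varepsilon)$ is a categorical deformation of $D(B)$. It becomes one of $D(A)$ when we compose $E$, $K$, $Q$ and the triangles \eqref{triangles} with $F_X$, and precompose $i$ and $G$ with $F_X^{-1}$.

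\begin{Thm}[Lehmann--Lowen]\label{mainsquare}
For every dg algebra $A$, the assignment $(B_\varepsilon,X)\mapsto D^\varepsilon(B_\varepsilon)$ respects equivalences, and \eqref{square} is a commutative square of bijections.
\end{Thm}

\begin{proof}
Let $E$ and $\iota$ refer to $D^\varepsilon(B_\varepsilon)$ as a deformation of $D(B)$. Their counterparts over $D(A)$ are $E_A=E\Lo_BX$ and $\iota_A=\iota\Lo_BX$. Theorem \ref{curvedclass}, \eqref{keller} and \eqref{char} give in turn
\[
\iota_A=E\Lo_B\mu_B\Lo_BX=E_A\Lo_A\varphi_X(\mu_B)=\chi_A\bigl(\nu(B_\varepsilon,X)\bigr)E_A .
\]
By Lemma \ref{characterize},
\[
\mu_{D(A)}\bigl(D^\varepsilon(B_\varepsilon)\bigr)=\chi_A\bigl(\nu(B_\varepsilon,X)\bigr).
\]
The right-hand side depends only on the equivalence class of $(B_\varepsilon,X)$. By Theorem \ref{classification}, so does the equivalence class of $D^\varepsilon(B_\varepsilon)$. Thus the left side of \eqref{square} is well defined and the square commutes. The other three sides are bijections, so the left side is one as well.
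\end{proof}

\begin{thebibliography}{LVdB05}

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[CDW24]{CDW} M.~Christ, T.~Dyckerhoff and T.~Walde, \emph{Lax additivity}, preprint (2024).

\bibitem[Eis80]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[Gen17]{Gen} F.~Genovese, \emph{Adjunctions of quasi-functors between dg-categories}, Appl. Categ. Structures \textbf{25} (2017); arXiv:1510.04885.

\bibitem[Ima24]{Ima} Y.~Imamura, \emph{A formal category theoretic approach to the homotopy theory of dg categories}, arXiv:2405.07873.

\bibitem[Kel03]{Kel} B.~Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint (2003).

\bibitem[KL09]{KeLo} B.~Keller and W.~Lowen, \emph{On Hochschild cohomology and Morita deformations}, Int. Math. Res. Not. IMRN (2009), no.~17.

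\bibitem[KLN10]{KLN} B.~Keller, W.~Lowen and P.~Nicol\'as, \emph{On the (non)vanishing of some ``derived'' categories of curved dg algebras}, J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem[KL15]{KL} A.~Kuznetsov and V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. IMRN (2015), no.~13.

\bibitem[Leh24]{Leh} A.~Lehmann, \emph{Hochschild cohomology parametrizes curved Morita deformations}, arXiv:2406.04945.

\bibitem[LL24]{LL24} A.~Lehmann and W.~Lowen, \emph{Filtered derived categories of curved deformations}, arXiv:2402.08660.

\bibitem[LL25]{LL25} A.~Lehmann and W.~Lowen, \emph{Hochschild cohomology and extensions of triangulated categories}, arXiv:2503.13700.

\bibitem[Low08]{Low} W.~Lowen, \emph{Hochschild cohomology, the characteristic morphism and derived deformations}, Compos. Math. \textbf{144} (2008), 1557--1580.

\bibitem[LVdB05]{LVdB} W.~Lowen and M.~Van den Bergh, \emph{Hochschild cohomology of abelian categories and ringed spaces}, Adv. Math. \textbf{198} (2005), 172--221.

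\bibitem[Orl16]{Orl} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016); arXiv:1402.7364.

\bibitem[To\"e07]{Toe} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\end{thebibliography}

\end{document}
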